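\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}{Fact}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof for clique-factors in graphs with low\\ $K_{r-2}$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $r\ge 4$, Chen, Han, and Yang proved that a large $n$-vertex graph $G$ with $r\mid n$, $\delta(G)\ge(\frac12+o(1))n$ and $\alpha_{r-2}(G)=o(n)$ has a $K_r$-factor.
We give a short elementary proof of this theorem, which needs neither the regularity lemma nor any earlier absorbing lemma.
The proof also shows that minimum degree $(\frac12+\mu)n$ suffices as soon as $\alpha_{r-2}(G)\le 2^{-6r}\mu^3n$.
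\end{abstract}

\section{Introduction}

A family of pairwise vertex-disjoint copies of $K_r$ in a graph $G$ is called a \emph{$K_r$-tiling}, and its members are called \emph{tiles}.
If every vertex of $G$ lies in a tile, then the family is a \emph{$K_r$-factor}.
By the theorem of Hajnal and Szemer\'edi~\cite{HS}, whose case $r=3$ is due to Corr\'adi and Hajnal~\cite{CH}, an $n$-vertex graph $G$ with $r\mid n$ has a $K_r$-factor whenever $\delta(G)\ge(1-\frac1r)n$.
This bound cannot be lowered, since a graph of slightly smaller minimum degree may have an independent set of more than $\frac nr$ vertices.

\subsection{Ramsey--Tur\'an tiling problems}

Much less degree is needed once large independent sets are excluded.
Balogh, Molla, and Sharifzadeh~\cite{BMS} showed that $\delta(G)\ge(\frac12+o(1))n$ forces a triangle-factor when the independence number is $o(n)$.
Under the same assumption, Knierim and Su~\cite{KS} showed that $\delta(G)\ge(1-\frac2r+o(1))n$ forces a $K_r$-factor for each $r\ge4$.
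More generally, write $\alpha_\ell(G)$ for the \emph{$K_\ell$-independence number} of $G$, the largest number of vertices that span no copy of $K_\ell$.
Nenadov and Pehova raised the following question.

\begin{question}[\cite{NP}]\label{q:NP}
Fix $r>\ell\ge2$. How large must the minimum degree of an $n$-vertex graph $G$ with $r\mid n$ and $\alpha_\ell(G)=o(n)$ be in order to force a $K_r$-factor?
\end{question}

They answered it for $\ell=r-1$, and Chang, Han, Kim, Wang, and Yang~\cite{CHKWY} did so for $\ell\ge\frac34r$.
Han, Hu, Wang, and Yang~\cite{HHWY} treated all pairs $(r,\ell)$ under a stronger bound on $\alpha_\ell(G)$.
The case $\ell=r-2$ was settled by Chen, Han, and Yang.

\begin{theorem}[\cite{CHY}]\label{thm:CHY}
For every integer $r\ge4$ and every $\mu>0$ there are $\alpha>0$ and $n_0$ with the following property.
If $n\ge n_0$ is a multiple of $r$, then every $n$-vertex graph $G$ with $\delta(G)\ge(\frac12+\mu)n$ and $\alpha_{r-2}(G)\le\alpha n$ has a $K_r$-factor.
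\end{theorem}

The constant $\frac12$ is best possible, as shown by two disjoint cliques of nearly equal orders, neither divisible by $r$.
The proof in~\cite{CHY} applies the regularity lemma three times. It also relies on the lattice-based absorbing lemmas of Han, Morris, Wang, and Yang~\cite{HMWY} and on the absorbing lemma of~\cite{NP}.
Very recently, Hou, Wang, and Yin~\cite{HWY} answered Question~\ref{q:NP} for all $r$ and $\ell$, which gives a second proof of Theorem~\ref{thm:CHY}.
They use the regularity lemma, fractional tilings of a weighted reduced graph, and a partition into closed classes which are then merged.
The proof of the case $r=4$ in~\cite{KS} also uses regularity.
In all of these arguments, the resulting bound on $1/\alpha$ is of tower type in $1/\mu$.

Here we prove Theorem~\ref{thm:CHY} by direct counting in $G$, and in the following explicit form.

\begin{theorem}\label{thm:main}
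Given an integer $r\ge4$ and $\mu>0$, let $n$ be a sufficiently large multiple of $r$.
Then every $n$-vertex graph $G$ with $\delta(G)\ge(\frac12+\mu)n$ and $\alpha_{r-2}(G)\le2^{-6r}\mu^3n$ has a $K_r$-factor.
\end{theorem}

The only result that we use without proof is Hoeffding's inequality. We have not tried to optimise the constants.

\subsection{Proof strategy}

Like the earlier proofs, ours follows the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. There are three ingredients.

The first is an almost perfect tiling.
An edge whose ends have many common neighbours among the uncovered vertices extends to a new copy of $K_r$.
If a maximum tiling missed many vertices, then we could find $j+1$ disjoint edges of this kind by breaking up only $j$ tiles, for some $j\le2$, which is absurd.
Exchange arguments are carried out in the reduced graph in~\cite{CHY,HWY}, whereas ours takes place in $G$ itself.
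It uses an observation from Szemer\'edi's Ramsey--Tur\'an theorem for $K_4$~\cite{Sz}: among many vertices that each see more than half of a given set, two are adjacent, and these two have many common neighbours in the set.
Fox, Loh, and Zhao~\cite{FLZ} gave a regularity-free proof of that theorem.

The second is a connector for every pair of vertices, that is, a small set which can be tiled together with either vertex of the pair.
This notion goes back to Lo and Markstr\"om~\cite{LM}, and our connectors are the diamond paths of Knierim and Su~\cite{KS}.
We find them through $4$-cycles.
Since all degrees exceed $(\frac12+\mu)n$, some three vertices of any $4$-cycle have many common neighbours, and this gives a connector for two opposite vertices of the cycle.
The $4$-cycles that we need are supplied by an argument of Zhu~\cite{Zhu} on independent sets in graph products (see also T\'oth~\cite{Toth}).
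This replaces the partition into closed sets and the search for transferrals in~\cite{CHY}.

The third is the absorbing set. We use the scheme of Montgomery~\cite{Mont}, in the form given by Nenadov and Pehova~\cite{NP}: choose a random reservoir, and attach an absorber to each member of a sparse family of $r$-sets.
There the family comes from Montgomery's robustly matchable bipartite graph.
We simply interleave the reservoir with as many other vertices, and take the $r$-sets with no gap longer than two.

\subsection{Basic notation and organization}

Throughout, $r\ge4$ is a fixed integer, and `sufficiently large' is meant in terms of $r$ and the other given constants.
We write $N(v)$ for the neighbourhood of a vertex $v$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $G-W$ for the graph left after deleting a vertex set $W$.
We identify a clique with its vertex set, and we call a set $S\subseteq V(G)$ \emph{tileable} if $G[S]$ has a $K_r$-factor.

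Section~\ref{sec:tools} deduces Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:almost} and~\ref{sec:absorbing}.

\section{Main tools}\label{sec:tools}

It is convenient to give the hypotheses a name.

\begin{defn}
Given $\mu,\alpha>0$, an $n$-vertex graph $G$ is a \emph{$(\mu,\alpha)$-graph} if $\delta(G)\ge(\frac12+\mu)n$ and $\alpha_{r-2}(G)\le\alpha n$.
\end{defn}

Such a graph can exist only if $\mu<\frac12$. We shall use the following properties repeatedly.

\begin{fac}\label{fact:basic}
Let $G$ be an $n$-vertex $(\mu,\alpha)$-graph with $\alpha n>3r$.
\begin{enumerate}[label=(\arabic*)]
\item Any two vertices have at least $2\mu n$ common neighbours.
\item Every set of more than $\alpha n$ vertices contains a copy of $K_{r-2}$, and hence an edge. So every set of at least $2\alpha n$ vertices contains a copy of $K_{r-2}$ that avoids any $3r$ prescribed vertices.
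\item If $|W|\le\mu n$, then $G-W$ is a $(\frac\mu2,2\alpha)$-graph on at least $\frac n2$ vertices.
\end{enumerate}
\end{fac}

\begin{proof}
Parts (1) and (2) are immediate. For (3), put $n'=n-|W|\ge\frac n2$. Then $\alpha n\le2\alpha n'$, and $\delta(G-W)\ge\frac{n'}2+\mu n-\frac{|W|}2\ge(\frac12+\frac\mu2)n'$.
\end{proof}

The first of the two lemmas gives an almost perfect tiling.

\begin{lemma}\label{lem:almost}
Given $\mu,\alpha>0$, let $n$ be sufficiently large. Then every $n$-vertex $(\mu,\alpha)$-graph has a $K_r$-tiling that misses at most $r^2\alpha n/\mu$ vertices.
\end{lemma}

As in~\cite{NP}, a set $A\subseteq V(G)$ is \emph{$\xi$-absorbing} if $A\cup U$ is tileable whenever $U\subseteq V(G)\setminus A$, $|U|\le\xi n$ and $r$ divides $|A\cup U|$.

\begin{lemma}\label{lem:absorbing}
Given $\mu>0$, put $\alpha=2^{-6r}\mu^3$ and $\xi=2^{-4r}\mu^2$, and let $n$ be sufficiently large. Then every $n$-vertex $(\mu,\alpha)$-graph has a $\xi$-absorbing set of at most $\mu n$ vertices.
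\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha$, $\xi$ and a $\xi$-absorbing set $A$ from Lemma~\ref{lem:absorbing}.
By Fact~\ref{fact:basic}(3) and Lemma~\ref{lem:almost}, the graph $G-A$ has a $K_r$-tiling whose set $U$ of uncovered vertices satisfies $|U|\le4r^2\alpha n/\mu\le\xi n$, where we used $2r\le2^r$.
Since $r$ divides $n$, it also divides $|A\cup U|$. So $A\cup U$ is tileable, and the tiling extends to a $K_r$-factor of $G$.
\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $G$ be an $n$-vertex $(\mu,\alpha)$-graph, and take a $K_r$-tiling with as many tiles as possible. Let $L$ be the set of uncovered vertices, and suppose that $\mu|L|>r^2\alpha n$. In particular, $\alpha<\mu/r^2$.
Write $d_L(v)=|N(v)\cap L|$, and call an edge \emph{good} if its ends have at least $2\alpha n$ common neighbours in $L$.
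By Fact~\ref{fact:basic}(2), up to three disjoint good edges can be extended greedily to disjoint copies of $K_r$, with all the added vertices in $L$.

Partition $V(G)$ into \emph{parts}, namely the tiles and the single vertices of $L$. Call a part $P$ \emph{heavy} if
\[
\sum_{v\in P}d_L(v)\ge\frac{1+\mu}2\,|P|\,|L|.
\]
The sum of $d_L(v)$ over all $v\in V(G)$ is the degree sum of $L$, so it is at least $(\frac12+\mu)n|L|$.
The parts that are not heavy contribute at most $\frac{1+\mu}2n|L|$ in total, and each heavy part contributes at most $r|L|$.
Hence there are at least $\frac{\mu n}{2r}>\alpha n$ heavy parts.
In each heavy part $P$, choose a vertex $v_P$ with $d_L(v_P)\ge\frac{1+\mu}2|L|$.
By Fact~\ref{fact:basic}(2), two of the chosen vertices, say $v_P$ and $v_{P'}$, are adjacent. They have at least $\mu|L|\ge2\alpha n$ common neighbours in $L$, so the edge $v_Pv_{P'}$ is good.

If $P$ is a tile, then $P\setminus\{v_P\}$ contains another good edge. Indeed, as $r\ge4$,
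\[
\sum_{v\in P\setminus\{v_P\}}d_L(v)\ge\Big(\frac{1+\mu}2\,r-1\Big)|L|\ge|L|+2\mu|L|.
\]
By inclusion--exclusion, the sizes of the pairwise intersections of the sets $N(v)\cap L$ with $v\in P\setminus\{v_P\}$ add up to at least $2\mu|L|>2r^2\alpha n$. There are fewer than $r^2$ pairs, so one of them is a good edge. The same applies to $P'$.

Let $j\in\{0,1,2\}$ be the number of tiles among $P$ and $P'$. We have found $j+1$ disjoint good edges inside $P\cup P'$. Discarding the $j$ tiles and extending these edges gives a tiling with one more tile, a contradiction.
\end{proof}

\section{Absorbing}\label{sec:absorbing}

We need two kinds of gadget.

\begin{defn}
A \emph{connector} for distinct vertices $u,v$ is a set $C\subseteq V(G)\setminus\{u,v\}$ such that $C\cup\{u\}$ and $C\cup\{v\}$ are both tileable.
An \emph{absorber} for an $r$-set $S$ is a set $A_S\subseteq V(G)\setminus S$ such that $A_S$ and $A_S\cup S$ are both tileable.
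\end{defn}

The next lemma is proved in Section~\ref{sec:connect}.

\begin{lemma}\label{lem:connect}
Given $\mu,\alpha>0$ with $\alpha\le\frac{\mu^3}{40r}$, let $n$ be sufficiently large. Then any two vertices of an $n$-vertex $(\mu,\alpha)$-graph have a connector of size at most $4r-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
Let $G$ be an $n$-vertex $(\mu,\alpha)$-graph. We first turn connectors into absorbers, in the same way as~\cite{KS,NP}.

\begin{claim}\label{cl:absorber}
If $|W|\le\frac\mu2n$, then every $r$-set $S\subseteq W$ has an absorber of size at most $4r^2$ that is disjoint from $W$.
\end{claim}

To see this, write $S=\{s_1,\dots,s_r\}$. By Fact~\ref{fact:basic}(1) and~(2), any edge of $G-W$ extends to a clique $T=\{t_1,\dots,t_r\}$ in $G-W$.
For $i=1,\dots,r$ in turn, delete from $G$ all vertices of $W\cup T\cup C_1\cup\dots\cup C_{i-1}$ other than $s_i$ and $t_i$, and let $C_i$ be a connector for $s_i,t_i$ of size at most $4r-1$ in the remaining graph.
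It exists by Fact~\ref{fact:basic}(3) and Lemma~\ref{lem:connect}, since we delete at most $\frac\mu2n+4r^2\le\mu n$ vertices and $2\alpha\le(\frac\mu2)^3/(40r)$.
Put $A_S=T\cup C_1\cup\dots\cup C_r$. Then $A_S$ splits into the tileable sets $C_i\cup\{t_i\}$, and $A_S\cup S$ splits into $T$ and the tileable sets $C_i\cup\{s_i\}$. This proves the claim.

\medskip
Now we build the absorbing set. Let $m=\lfloor2^{-3r}\mu n\rfloor$, and let $R$ be a uniformly random $m$-subset of $V(G)$.
Hoeffding's inequality~\cite{Hoe} states that $\mathbb P\big(|R\cap N|\le\mathbb E|R\cap N|-\lambda m\big)\le e^{-2\lambda^2m}$ for every fixed set $N\subseteq V(G)$ and every $\lambda>0$.
By Fact~\ref{fact:basic}(1) and a union bound with $\lambda=\mu$, we can therefore fix $R$ so that
\begin{equation}\label{eq:reservoir}
\text{any two vertices of $G$ have at least $\mu m$ common neighbours in $R$.}
\end{equation}
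Label the vertices of $R$ as $v_2,v_4,\dots,v_{2m}$, label any $m$ other vertices as $v_1,v_3,\dots,v_{2m-1}$, and put $B=\{v_1,\dots,v_{2m}\}$.
Let $\mathcal S$ consist of all sets $\{v_{i_1},\dots,v_{i_r}\}\subseteq B$ such that $i_{j+1}-i_j\in\{1,2\}$ for $1\le j<r$. Then $|\mathcal S|\le2m\cdot2^{r-1}=2^rm$, and so
\[
|B|+4r^2|\mathcal S|\le5r^22^rm\le2^{3r-1}m\le\tfrac\mu2n.
\]
Hence Claim~\ref{cl:absorber} lets us choose, one at a time, pairwise disjoint absorbers $A_S\subseteq V(G)\setminus B$ for all $S\in\mathcal S$, each of size at most $4r^2$. Put $A=B\cup\bigcup_{S\in\mathcal S}A_S$, so that $|A|\le\frac\mu2n$.

Let $U\subseteq V(G)\setminus A$ be such that $|U|\le\xi n$ and $r$ divides $|A\cup U|$.
For each $u\in U$ in turn, choose an unused neighbour $x\in R$ of $u$, and then a copy of $K_{r-2}$ among the unused common neighbours of $u$ and $x$ in $R$.
This is possible by~\eqref{eq:reservoir}, because at most $r\xi n$ vertices are ever used and $\mu m-r\xi n\ge2^{-3r-1}\mu^2n-1>\alpha n$.
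We obtain disjoint copies of $K_r$ that cover $U$ and some vertices of $R$.

Let $B'$ be the set of unused vertices of $B$. Each $|A_S|$ is a multiple of $r$, and therefore so is $|B'|$.
List $B'$ in increasing order of index, and cut the list into blocks of $r$ consecutive terms.
Since $B'$ contains every vertex of odd index, each block belongs to $\mathcal S$.
Tile $A_S\cup S$ if $S$ is a block, and tile $A_S$ for every other $S\in\mathcal S$. This completes a $K_r$-factor of $G[A\cup U]$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:connect}}\label{sec:connect}

Connectors can be joined end to end, as the definition shows at once.

\begin{fac}\label{fact:join}
Let $C$ be a connector for $u,x$ and $C'$ a connector for $x,v$, where $\{u\},C,\{x\},C',\{v\}$ are pairwise disjoint. Then $C\cup\{x\}\cup C'$ is a connector for $u,v$.
\end{fac}

So it is enough to connect $u$ and $v$ to the same common neighbour. We do this with the following lemma.

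\begin{lemma}\label{lem:reach}
Given $\mu,\alpha>0$, let $n$ be sufficiently large. Let $u$ be a vertex of an $n$-vertex $(\mu,\alpha)$-graph, and let $Z\subseteq N(u)$ with $|Z|\ge2\alpha n/\mu^2$. Then for some $y\in Z$, the vertices $u,y$ have a connector of size at most $2r-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $u,v$ be distinct vertices of an $n$-vertex $(\mu,\alpha)$-graph $G$. Put $k=\lceil16\alpha n/\mu^2\rceil$, so that $2rk\le\mu n$.
By Fact~\ref{fact:basic}(3), Lemma~\ref{lem:reach} applies in $G-W$ whenever $|W|\le2rk$ and $|Z|\ge k$.

For $i=1,\dots,k$ in turn, we choose a vertex $y_i\in N(u)\cap N(v)$ and a connector $C_i$ for $u,y_i$ of size at most $2r-1$. To do so, apply Lemma~\ref{lem:reach} to $u$ in $G-W$, where
\[
W=\{v\}\cup\bigcup_{j<i}\big(C_j\cup\{y_j\}\big)\qquad\text{and}\qquad Z=\big(N(u)\cap N(v)\big)\setminus W.
\]
Here $|W|\le2rk$, and $|Z|\ge\mu n\ge k$ by Fact~\ref{fact:basic}(1).
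Finally, apply Lemma~\ref{lem:reach} to $v$ with $W=\{u\}\cup C_1\cup\dots\cup C_k$ and $Z=\{y_1,\dots,y_k\}$.
This gives an index $i$ and a connector $C'$ for $v,y_i$ that avoids $\{u\}\cup C_i$ and has size at most $2r-1$.
By Fact~\ref{fact:join}, $C_i\cup\{y_i\}\cup C'$ is the required connector.
\end{proof}

It remains to prove Lemma~\ref{lem:reach}. We begin with the $4$-cycles, which come from Zhu's argument~\cite{Zhu}.

\begin{lemma}\label{lem:cycle}
Let $G$ be an $n$-vertex graph with independence number at most $\alpha n$, and let $X,Y\subseteq V(G)$ be disjoint sets with $e(X,Y)>\alpha n^2$. Then $G$ has a $4$-cycle $x_1x_2y_2y_1$ with $x_1,x_2\in X$ and $y_1,y_2\in Y$.
\end{lemma}

\begin{proof}
Colour an edge between $X$ and $Y$ red if its ends have a common neighbour in $X$, and blue otherwise.
The blue neighbours of a vertex of $Y$ form an independent set, so at most $\alpha n|Y|$ edges are blue, and more than $\alpha n|X|$ are red.
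Thus some $x_1\in X$ has more than $\alpha n$ red neighbours. Two of them, say $y_1$ and $y_2$, are adjacent. Let $x_2\in X$ be a common neighbour of $x_1$ and $y_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Since $|Z|\le n$, we have $\alpha\le\mu^2/2\le\mu/4$.
Every vertex of $Z$ has at least $2\mu n$ neighbours in $N(u)$. By averaging, there is $w\in N(u)$ for which the set $Y=Z\cap N(w)$ satisfies $|Y|\ge2\mu|Z|\ge4\alpha n/\mu$. Put
\[
X=\big\{x\in N(w)\setminus\{u\}:\ |N(x)\cap Y|\ge2\alpha n\big\}.
\]
Neither $u$ nor $w$ lies in $X\cup Y$.
If $x\in X$ and $Q$ is any copy of $K_{r-2}$ in $N(x)\cap Y$, then $\{w\}\cup Q$ is a clique whose vertices are all adjacent to both $u$ and $x$. So it is a connector for $u,x$.
In particular, we are done if $X$ meets $Y$, and we may assume that these sets are disjoint.

Every vertex of $Y$ has at least $2\mu n-1\ge\mu n$ neighbours in $N(w)\setminus\{u\}$, and the vertices of this set outside $X$ each have fewer than $2\alpha n$ neighbours in $Y$. Hence
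\[
e(X,Y)\ge\mu n|Y|-2\alpha n^2\ge2\alpha n^2,
\]
and Lemma~\ref{lem:cycle} gives a $4$-cycle $x_1x_2y_2y_1$ with $x_1,x_2\in X$ and $y_1,y_2\in Y$.

Let $t$ be the number of vertices with at least three neighbours on this cycle. The four degrees add up to at least $2n+4\mu n$ and to at most $2n+2t$, so $t\ge2\mu n$.
Therefore some three vertices of the cycle have at least $\mu n/2\ge2\alpha n$ common neighbours.
These three vertices form a path whose ends are opposite on the cycle, so we can write it as $xzy$ with $x\in X$ and $y\in Y$.

By Fact~\ref{fact:basic}(2), choose a copy $Q$ of $K_{r-2}$ in $N(x)\cap Y$ that avoids $\{y,z\}$, and then a copy $Q'$ of $K_{r-2}$ in $N(x)\cap N(z)\cap N(y)$ that avoids $Q\cup\{u,w\}$.
Then $\{w\}\cup Q$ is a connector for $u,x$, and $\{z\}\cup Q'$ is a connector for $x,y$.
By Fact~\ref{fact:join}, the set $\{w,x,z\}\cup Q\cup Q'$ is a connector for $u,y$ of size $2r-1$. As $y\in Y\subseteq Z$, the proof is complete.
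\end{proof}

\end{document}
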